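\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\oF}{\overline F}
\newcommand{\op}{\overline p}

\begin{document}
\title[Sharp bounds for the maximum of a random walk]
{Sharp bounds for the maximum of a random walk with negative drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the maximum of a random walk drifting to $-\infty$. Without any moment or regularity
assumption we bound $\pr(M>x)$ by an explicit functional of the step distribution, and we show that
this bound is at most $C(\varepsilon)\pr(M>(1-\varepsilon)x)$, with a constant that does not depend on
the distribution. We also find the best constants in the Markov-type inequalities for $M$ under a
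moment of order $t\in(1,2]$. In particular, $\pr(M\ge x)\le\sigma^2/(4ax)$ if the steps have mean $-a$
and variance $\sigma^2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
Consider independent copies $X_1,X_2,\ldots$ of a random variable $X$ with distribution $F$, and write
$$
S_n:=X_1+\dots+X_n,\qquad M:=\max_{n\ge0}S_n,\qquad \tau_z:=\min\{n\ge0:S_n\le-z\}.
$$
Our only standing assumptions are that $S_n\to-\infty$ a.s.\ and $\pr(X>0)>0$. The tail of $M$ is
the tail of the stationary waiting time in the $GI/GI/1$ queue and the ruin probability in the renewal risk model.
Whenever $a:=-\e[X]$ appears, it is assumed to be finite. We put
$$
\oF(x):=\pr(X>x),\quad G(x):=\int_x^\infty\oF(u)du,\quad A_t:=\e[|X|^t],\quad A_{t,+}:=\e[(X^+)^t].
$$

Two facts are classical. If $\e[e^{hX}]\le1$ for some $h>0$, then Lundberg's inequality gives
$\pr(M>x)\le e^{-hx}$. If $\min\{1,G\}$ is a subexponential tail, then $\pr(M>x)\sim G(x)/a$
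(Veraverbeke \cite{V}). Non-asymptotic upper bounds for heavy tails are harder to obtain; see
Korshunov \cite{Ko} for a discussion of this problem. The bounds of Kalashnikov \cite{Ka} and
Richards \cite{R} need information on the ladder heights. In the Poisson model the ladder height
distribution is known, and Dickson \cite{Di} and Cai and Garrido \cite{CG} obtained bounds by truncating it.

For general walks, Kugler and Wachtel \cite{KW} proved inequalities of Fuk--Nagaev type. For
$t\in(1,2]$ their Theorem 3 reads as follows. Let $\theta\in(0,1)$, $y=\theta x$,
$v=ay^{t-1}/A_t\ge e-1$ and $0<z\le y/(t-1)$. Then
\begin{equation}\label{KW}
\pr(M>x)\le\frac{3a\e[\tau_z]}{(t-1)z}\frac{\log(1+v)}{v^{1/\theta}}
+(1+v^{-1/\theta})\e[\tau_z]\Big(\frac{G(y)}{\theta z}+\oF(y)\Big).
\end{equation}
There is a similar bound for $t>2$ and large $x$. Both are asymptotically precise for regularly varying
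tails. Since then, Denisov and Kugler \cite{DK} have found uniform heavy-traffic asymptotics for a class
of subexponential laws, and Janssen and Zwart \cite{JZ} have bounded the maximum of the walk with steps
$X_i\wedge y$.

Our first aim is a bound that is accurate for \emph{every} $F$. As in \cite{Di,CG}, we truncate
ladder heights rather than steps. The new point is that both resulting terms can be estimated through
$F$ alone, with a loss that is uniform in $F$.

For $y,w>0$ set
$$
a(y,w):=-\e[(X\wedge y)\vee(-w)].
$$
Since $\e[X\wedge y]\in[-\infty,0)$, this is positive for large $w$, and the equation
$\e[e^{\gamma(X\wedge y)}]=1$ has a unique root $\gamma=\gamma(y)>0$. Define
$$
v_y(z):=\inf\Big\{\frac{z+w}{a(y,w)}:\ w>0,\ a(y,w)>0\Big\}\quad(z>0),\qquad v_y(z):=0\quad(z\le0),
$$
and
$$
\Lambda(y,u):=\e[v_y(X-u)],\qquad \Lambda(y):=\Lambda(y,y).
$$
If the mean is finite and $a(y,w)>0$, then
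\begin{equation}\label{LG}
\Lambda(y,u)\le\frac{G(u)+w\oF(u)}{a(y,w)}.
\end{equation}

\begin{theorem}\label{T1}
Let $B(x):=\min\big\{1,\ \inf_{y>0}\big(e^{-\gamma(y)x}+\Lambda(y)\big)\big\}$. For every $F$ and all $x>0$,
$$
\pr(M>x)\le B(x)\le10\,\pr(M>x/2).
$$
\end{theorem}

The bound $B$ gives up as soon as one large ladder height occurs. By keeping track of all of them
one can replace $x/2$ by $(1-\varepsilon)x$. For $y$ with $\Lambda(y)<1$ put
$$
M_y^*:=\frac{\mathcal E_0}{\gamma(y)}+\sum_{i=1}^{N^*}\Big(\xi_i^*+\frac{\mathcal E_i}{\gamma(y)}\Big).
$$
Here all variables are independent, the $\mathcal E_i$ are standard exponential,
$\pr(N^*\ge j)=\Lambda(y)^j$, and $\pr(\xi^*_i>u)=\Lambda(y,u)/\Lambda(y)$ for $u\ge y$.
Let $B^*(x)$ be the infimum of $\pr(M^*_y>x)$ over all such $y$. Clearly $B^*\le B$.

\begin{theorem}\label{T2}
For each $\varepsilon\in(0,1)$ there is a constant $C(\varepsilon)$ such that, for every $F$ and all $x>0$,
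\begin{equation}\label{T2.1}
\pr(M>x)\le B^*(x)\le C(\varepsilon)\,\pr(M>(1-\varepsilon)x).
\end{equation}
If $\min\{1,G\}$ is a subexponential tail, then $B^*(x)\sim G(x)/a$ as $x\to\infty$.
\end{theorem}

\begin{remark}
One cannot take $\varepsilon=0$ in \eqref{T2.1}, nor replace $x/2$ by $\theta x$ with $\theta>1/2$ in
Theorem \ref{T1}, whatever the constant. Indeed, let $\pr(X=1)=\lambda=1-\pr(X=-1)$,
$\nu=\lambda/(1-\lambda)$ and $\lambda\to0$. Then $\pr(M>1)=\nu^2$. Since $M^*_y$ has no atoms,
$B^*(1)\ge\pr(M\ge1)=\nu$. Also $B(x)\ge\min\{\lambda,\nu^x\}$, because $\Lambda(y)\ge\lambda$ for $y<1$
and $e^{-\gamma(y)}=\nu$ for $y\ge1$.\hfill$\diamond$
\end{remark}

Two-sided quantile bounds with absolute constants, based on truncated exponential moments, were proved for
sums of independent symmetric variables by Klass and Nowicki \cite{KN}. Truncated means of $X^-$
play a role similar to that of $a(y,w)$ in the asymptotics of Denisov, Foss and Korshunov \cite{DFK}.

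We turn to bounds in terms of power moments.

\begin{theorem}\label{T3}
Let $x,y,z>0$.
\begin{itemize}
\item[(i)] If $t\in(1,2]$ and $v:=ay^{t-1}/A_t\ge1$, then
\begin{equation}\label{T3.1}
\pr(M>x)\le(1+v)^{-x/y}+\e[\tau_z]\Big(\frac{G(y)}z+\oF(y)\Big).
\end{equation}
\item[(ii)] Let $t>2$ and let $A_2$, $A_{t,+}$ be finite. Fix $\kappa>0$, $\alpha\in(0,1)$ and $\beta=1-\alpha$,
and let $h$ be the smallest of
$$
h_1:=\frac{2\alpha a}{e^\kappa A_2},\quad
h_2:=\frac1y\log\Big(1+\frac{\beta ay^{t-1}}{A_{t,+}}\Big),\quad
h_3:=\kappa\Big(\frac{\beta a}{(e^\kappa-1)A_{t,+}}\Big)^{\frac1{t-1}}.
$$
Then
\begin{equation}\label{T3.2}
\pr(M>x)\le e^{-hx}+\frac{G(y)}a+\frac{A_2}{a^2}\oF(y).
\end{equation}
In particular, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{T3.3}
\pr(M>x)\le\exp\Big\{-(1-\varepsilon)\frac{2ax}{A_2}\Big\}+C(t,\varepsilon)\frac{A_{t,+}}{ax^{t-1}}.
\end{equation}
\end{itemize}
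\end{theorem}

As $a\e[\tau_z]\ge z$, each term of \eqref{T3.1} is smaller than the corresponding term of \eqref{KW}.
Part (ii) holds for all $x$ and is free of the factor $e^t$ that enters the bounds of \cite{KW}. The
constant $2$ in \eqref{T3.3} cannot be increased, since $aM$ is asymptotically exponential with
parameter $2/\mathbf{Var}(X)$ in heavy traffic.

Our second aim is the best constant when only one moment of order $t\le2$ is known. Let
$\sigma^2=\mathbf{Var}(X)$. Kingman's bound $\e[M]\le\sigma^2/(2a)$ from \cite{Ki} yields
$\pr(M\ge x)\le\sigma^2/(2ax)$, and the martingale inequality of Dubins and Savage \cite{DS} yields
$\sigma^2/(\sigma^2+ax)$. Hajek \cite{H} compares bounds of these two types and shows that the second
is tight in a class of supermartingales. For random walks more is true.

\begin{theorem}\label{T4}
Let $x>0$.
\begin{itemize}
\item[(i)] If $\sigma^2<\infty$, then
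\begin{equation}\label{T4.1}
\pr(M\ge x)\le\frac{\sigma^2}{4ax}.
\end{equation}
For any fixed $a,\sigma>0$, the supremum of $\pr(M\ge x)$ over all $F$ with mean $-a$ and variance
$\sigma^2$ is asymptotically equivalent to $\sigma^2/(4ax)$ as $x\to\infty$.
\item[(ii)] Put $\varphi_x(u):=u^2/(4x)$ for $|u|\le2x$ and $\varphi_x(u):=|u|-x$ otherwise. Then, for all $t\in(1,2]$,
\begin{equation}\label{T4.2}
\pr(M\ge x)\le\frac{\e[\varphi_x(X)]}a\le\frac{(t-1)^{t-1}}{t^t}\,\frac{A_t}{ax^{t-1}}.
\end{equation}
The constant $(t-1)^{t-1}/t^t$ is best possible for every $t$.
\end{itemize}
\end{theorem}

We do not determine the supremum in (i) for fixed $x$. The constants $10$, $C(\varepsilon)$ and
$C(t,\varepsilon)$ above have not been optimised.

\section{Proofs}
\subsection{Ladder heights}
Put $\psi(u):=\pr(M>u)$ and $V(z):=\e[\tau_z]$ for real $u,z$; thus $V(z)=0$ for $z\le0$. By the strong Markov
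property and monotonicity, $V$ is subadditive on $\mathbb R$ and
\begin{equation}\label{super}
\psi(u+v)\ge\psi(u)\psi(v),\qquad u,v\in\mathbb R.
\end{equation}
Let $H$ be the defective law of the first strict ascending ladder height, and let
$q:=1-H(0,\infty)=\pr(M=0)>0$. Let $-\chi$ be the first weak descending ladder height and $H_-$ its law.
We use the Wiener--Hopf factorisation \cite[Ch.~XII]{F},
\begin{equation}\label{WH}
\delta_0-F=(\delta_0-H)*(\delta_0-H_-).
\end{equation}
Integrating a bounded function $f$ against it gives
\begin{equation}\label{WHf}
\e[f(X)]-f(0)=\int g\,dH-g(0),\qquad g(u):=f(u)-\e[f(u-\chi)].
\end{equation}

For $u\ge0$ let $\Pi(u):=H(u,\infty)/q$. The number of ladder heights larger than $u$ is geometric with
mean $\Pi(u)$. It is also the number of $n\ge0$ with $X_{n+1}>u+\max_{k\le n}S_k-S_n$. By time reversal,
$\max_{k\le n}S_k-S_n$ is distributed as $-\min_{k\le n}S_k$, and $\sum_n\pr(-\min_{k\le n}S_k<z)=V(z)$. Hence
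\begin{equation}\label{Pi}
\Pi(u)=\e[V(X-u)]\qquad\text{and}\qquad\psi(u)\ge\frac{\Pi(u)}{1+\Pi(u)}.
\end{equation}

From now on we fix $y>0$ and write $\gamma=\gamma(y)$.

\begin{lemma}\label{L1}
The maximum $M$ is distributed as $Z_0+\sum_{i=1}^N(\xi_i+Z_i)$, where all variables are independent,
$N$ is geometric on $\{0,1,\ldots\}$ with mean $\Pi(y)$, $\pr(\xi_i>u)=\Pi(u)/\Pi(y)$ for $u\ge y$, and
$\pr(Z_i>u)\le e^{-\gamma u}$ for $u\ge0$. In particular,
\begin{equation}\label{basic}
\psi(x)\le e^{-\gamma x}+\frac{\Pi(y)}{1+\Pi(y)}.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{WHf} to $f(u)=e^{\gamma(u\wedge y)}$. The left-hand side vanishes. Moreover, $g\ge0$,
$g(0)>0$, and $g(u)=e^{\gamma u}g(0)$ for $u\le y$. Therefore
\begin{equation}\label{exp}
\int_{(0,y]}e^{\gamma u}H(du)\le1.
\end{equation}
Take i.i.d.\ trials, each of which is a failure with probability $q$ and otherwise a height drawn according to
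$H$. Then $M$ is distributed as the sum of the heights before the first failure. Cut the sequence at the failures
and at the heights exceeding $y$; call the latter $\xi_i$. The sums $Z_i$ over the blocks between
cuts are i.i.d.\ and independent of the trials at the cuts. By \eqref{exp}, the exponential of $\gamma$
times the running sum of a block, set to zero at the cut, is a supermartingale. The maximal
inequality now gives $\pr(Z_i>u)\le e^{-\gamma u}$.
\end{proof}

Let $S^y_n$, $M^y$, $\tau^y_z$ and $V_y$ refer to the walk with steps $X_i\wedge y$. Stop the martingale
$e^{\gamma S^y_n}$ at the first passage above $u\ge0$. The overshoot is at most $y$, so
\begin{equation}\label{lund}
e^{-\gamma(u+y)}\le\pr(M^y>u)\le e^{-\gamma u}.
\end{equation}

\begin{lemma}\label{L2}
If $\Lambda(y)<1$, then $\Pi(u)\le\Lambda(y,u)/(1-\Lambda(y))$ for $u\ge y$.
\end{lemma}
\begin{proof}
The walk with steps $(X_i\wedge y)\vee(-w)$ dominates $S_n^y$ and overshoots $-z$ by at most $w$. So Wald's
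identity gives $V_y\le v_y$. For $z>0$ we have $V_y(z)=1+\e[V_y(z+X\wedge y)]$. By subadditivity,
$$
\e[V_y(z+X)]\le\e[V_y(z+X\wedge y)]+\e[V_y(X-y)]\le V_y(z)-1+\Lambda(y).
$$
Thus $V_y(z+S_{n\wedge\tau_z})+(1-\Lambda(y))(n\wedge\tau_z)$ is a non-negative supermartingale, and
$(1-\Lambda(y))V(z)\le V_y(z)\le v_y(z)$. Now use \eqref{Pi}.
\end{proof}

The next lemma shows that little has been lost.

\begin{lemma}\label{L3}
For every $s>0$ there is $y$ with $y-2/\gamma(y)=s$. For this $y$,
\begin{align}
e^{-\gamma u}&\le e^2\psi(u-s),&&u\ge0,\label{L3.1}\\
\Lambda(y,u+2/\gamma)&\le2\Pi(u)\le\frac{2\psi(u)}{1-\psi(u)},&&u\ge s.\label{L3.2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{lund}, $e^{-2y\gamma(y)}\le\psi(y)\to0$ as $y\to\infty$. So the continuous function
$y-2/\gamma(y)$ tends to infinity. It is smaller than $s$ at $y=s$, and hence takes the value $s$.
Inequality \eqref{L3.1} is trivial for $u<s$ and follows from \eqref{lund} otherwise.

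Let $w>1/\gamma$, and let $T$ be the minimum of $\tau^y_w$ and the first $i$ with $X_i<-w$. The sum of
$(X_i\wedge y)\vee(-w)$ over $i\le T$ equals $S^y_T\le-w$ if $X_T\ge-w$, and $S^y_{T-1}-w$ otherwise. In both
cases it is at most $M^y-w$. Since $\e[M^y]\le1/\gamma$, Wald's identity gives
$$
a(y,w)\e[T]\ge w-1/\gamma>0.
$$
Also $\e[T]\le V_y(w)\le V(w)$. For $z>0$ take $w=z+2/\gamma$. Then
$$
v_y(z)\le\frac{z+w}{a(y,w)}\le\frac{z+w}{w-1/\gamma}V(w)=2V(z+2/\gamma).
$$
Together with \eqref{Pi} this proves \eqref{L3.2}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
Lemma \ref{L2} implies $\Pi(y)/(1+\Pi(y))\le\Lambda(y)$, so $\psi\le B$ by \eqref{basic}. For the converse let
$s=x/2$. We may assume that $\psi(s)<1/10$. With $y$ from Lemma \ref{L3},
$$
B(x)\le e^{-2\gamma s}+\Lambda(y)\le(e^2+20/9)\psi(s)\le10\psi(s).
$$
This proves Theorem \ref{T1}.

Let $\Lambda(y)<1$ and let $\mathcal E$ be a further standard exponential variable. The family
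$\xi_1,\dots,\xi_N$ of Lemma \ref{L1} can be realised as the points of a process on $(y,\infty)$ which,
given $\mathcal E$, is Poisson with on average $\mathcal E\,\Pi(u)$ points above $u$. The family
$\xi^*_1,\dots,\xi^*_{N^*}$ arises in the same way from $\Lambda(y,u)/(1-\Lambda(y))$, which is at least $\Pi(u)$.
Generate both from one unit-rate Poisson process by means of the inverse functions. Then $N\le N^*$ and
$\sum\xi_i\le\sum\xi^*_i$. Independently of this, we can arrange that $Z_i\le\mathcal E_i/\gamma$. Hence $\psi\le B^*$.

For the second inequality in \eqref{T2.1}, fix an integer $k\ge3/\varepsilon$ and put $s=x/k$ and
$\theta=1-1/k$. If $\psi(s)\ge1/5$, then $B^*(x)\le1\le5^k\psi(x)$ by \eqref{super}. Otherwise take $y$ from
Lemma \ref{L3}. Then $\Lambda(y)\le\frac52\psi(s)<\frac12$ and
$$
\pr(N^*\ge k)\le(5/2)^k\psi(x).
$$
On $\{N^*=j\}$ with $j<k$, write $M^*_y=Y_0+\dots+Y_j$, where
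$$
Y_0=(\mathcal E_0+\dots+\mathcal E_j+2j)/\gamma,\qquad Y_i=\xi^*_i-2/\gamma>s\quad(i\ge1).
$$
By \eqref{L3.2}, the exponential Chebyshev inequality and \eqref{L3.1}, for all $u\ge0$,
$$
\Lambda(y)\pr(Y_i>u)\le\tfrac52\psi(u),\qquad
\pr(Y_0>u)\le k^ke^{2k}e^{-\theta\gamma u}\le k^ke^{2k+2}\psi(\theta u-s).
$$
Let $u_i$ be the largest point of the grid $\{lx/k^2:l=0,\dots,k^2\}$ that is smaller than $Y_i$. If
$\sum Y_i>x$, then $\sum u_i\ge\theta x$. There are at most $(k^2+1)^k$ possible vectors $(u_0,\dots,u_j)$.
For each of them with $\sum u_i\ge\theta x$, \eqref{super} gives
$$
\psi(\theta u_0-s)\prod_{i=1}^j\psi(u_i)\le\psi(\theta^2x-s)\le\psi((1-\varepsilon)x).
$$
Since $\pr(N^*=j)\le\Lambda(y)^j$, summation over these vectors and over $j<k$ proves \eqref{T2.1}.

Finally, let $\min\{1,G\}$ be subexponential. Then $G$ is long-tailed, so $\oF(u)$ and $e^{-\gamma u}$ are
$o(G(u))$. Fix $y,w$ with $a(y,w)>0$ and $\Lambda(y)<1$. By \eqref{LG}, $\xi^*_i+\mathcal E_i/\gamma$ is
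stochastically dominated by a variable whose tail is equivalent to $G(u)/(a(y,w)\Lambda(y))$. The tail of a
geometric sum of subexponential variables is equivalent to the mean number of terms times the tail of one
term \cite[Ch.~3]{FKZ}. Therefore
$$
\limsup_{x\to\infty}\frac{B^*(x)}{G(x)}\le\frac1{a(y,w)(1-\Lambda(y))}.
$$
Letting $y\to\infty$ and then $w\to\infty$, the right-hand side tends to $1/a$. The matching lower bound
follows from $B^*\ge\psi$ and Veraverbeke's theorem.

\subsection{Proof of Theorem \ref{T3}}
We estimate the two terms in \eqref{basic}; for the exponent we follow the method of Fuk and Nagaev
\cite{FN}. With $\phi(u):=e^u-1-u$, we have $h\le\gamma(y)$ as soon as
\begin{equation}\label{crit}
\e[\phi(h(X\wedge y))]\le ha.
\end{equation}
Note that $\phi(u)\le u(e^u-1)$ for $u\ge0$, that $\phi(u)\le|u|$ for $u\le0$, and that $\phi(u)/u^2$ is increasing.

(i) Subadditivity gives $V(u)\le(u/z+1)V(z)$ for $u>0$. Hence $\Pi(y)\le V(z)(G(y)/z+\oF(y))$.
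For $h=y^{-1}\log(1+v)$ and all real $u$,
$$
\phi(h(u\wedge y))\le\max\{\phi(hy),hy\}|u/y|^t\le hyv|u/y|^t,
$$
and \eqref{crit} follows.

(ii) Lorden's inequality \cite{L} states that a walk with steps $\zeta$ of positive mean overshoots any
non-negative level by at most $\e[(\zeta^+)^2]/\e[\zeta]$ on average. Thus $aV(u)\le u+A_2/a$ for $u>0$, and
$\Pi(y)\le G(y)/a+A_2\oF(y)/a^2$. Next, $\phi(u)\le e^\kappa u^2/2$ for $u\le\kappa$. The function
$(e^u-1)/u^{t-1}$ is convex in $\log u$, so on $[\kappa,hy]$ it is largest at an endpoint. Consequently
$$
\e[\phi(h(X\wedge y))]\le\frac{e^\kappa h^2A_2}2
+hA_{t,+}\max\Big\{\frac{h^{t-1}(e^\kappa-1)}{\kappa^{t-1}},\frac{e^{hy}-1}{y^{t-1}}\Big\}\le\alpha ha+\beta ha.
$$
This proves \eqref{T3.2}.

Now choose $\alpha,\kappa$ with $\alpha e^{-\kappa}=1-\varepsilon$, take $y=\max\{x,A_2/a\}$, and put
$Q=A_{t,+}/(ax^{t-1})$. The last two terms of \eqref{T3.2} add up to at most $2Q$. If $h=h_1$, we are done.
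If $h=h_3$, use $e^{-hx}\le C(t)(hx)^{1-t}$. If $h=h_2$ and $y=x$, then $e^{-hx}\le Q/\beta$. If $h=h_2$ and
$y>x$, then $h_2y\le h_1y\le2$. This forces $Q\ge\beta e^{-2}$, and \eqref{T3.3} is trivial.

\subsection{Proof of Theorem \ref{T4}}
The inequalities are proved by contradiction. If one of them fails, we move to a level at which
$x\pr(M\ge x)$ is maximal. There the tail of $M$ is regular from the left, and the contributions of a step to
$\pr(M\ge x)$ and to the mean of $M$ can be compared for each value of the step.

\subsubsection*{Preliminaries}
Assume for now that $X$ is bounded from below, so that $\chi$ is bounded. The first weak descending ladder
epoch has mean $1/q$, whence $\e[\chi]=a/q\ge a$. Put
$$
\rho:=\frac{\e[\chi^2]}{2\e[\chi]}\ge\frac a2,\qquad
U:=\e[\chi]\sum_{j\ge0}\pr(\chi_1+\dots+\chi_j\in\cdot\,),
$$
where the $\chi_i$ are independent copies of $\chi$. By Wald's identity, $aV(z)=U[0,z)$. By Lorden's
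inequality for the $\chi_i$,
\begin{equation}\label{U}
z\le U[0,z)\le U[0,z]\le z+2\rho,\qquad z\ge0.
\end{equation}
The identity in \eqref{Pi} says that, for $f\ge0$,
\begin{equation}\label{HU}
\frac1q\int f\,dH=\frac1a\e\int_{[0,X)}f(X-v)U(dv).
\end{equation}

For $c\in[1,\infty]$ let $f_c(u):=\int_0^u(v\wedge c)dv$ and $m:=q^{-1}\int(u\wedge c)H(du)$. We need
the following truncated form of Kingman's identity:
\begin{equation}\label{king}
m+\rho\le\e[f_c(X)]/a.
\end{equation}
It suffices to treat $c<\infty$. Then \eqref{WHf} holds for $f=f_c$, by dominated convergence from
$f_c(\cdot\wedge n)$. Let $R$ have density $\pr(\chi>v)/\e[\chi]$ on $(0,\infty)$, so that $\e[R]=\rho$. Then
$g(u)=\e[\chi]\,\e[(u-R)\wedge c]$. Thus $g(0)=-\rho\e[\chi]$ and $g(u)-g(0)\ge\e[\chi](u\wedge c)$ for $u>0$. So
$$
\e[f_c(X)]=\int(g-g(0))dH-qg(0)\ge q\e[\chi](m+\rho)=a(m+\rho).
$$

Put $p:=\pr(M\ge1)$, $\op:=1-p$ and $k(u):=\pr(1-u\le M<1)$. The renewal equation
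$p=\int\pr(M\ge1-u)H(du)$ is equivalent to $qp=\int k\,dH$. For $J>0$ define
$$
L(J):=\int_{[0,J)}k(J-v)U(dv),\qquad K(J):=\int_{[0,J)}((J-v)\wedge c)\,U(dv).
$$
Then \eqref{HU} gives
\begin{equation}\label{LK}
ap=\e[L(X),X>0],\qquad am=\e[K(X),X>0].
\end{equation}

\begin{lemma}\label{L4}
Let $b\in\{0,a\}$ and $\varrho:=\rho-b/2\ge0$. Suppose that
\begin{equation}\label{hyp}
m+\varrho<2p\qquad\text{and}\qquad u\pr(M\ge u)\le p\quad\text{for }0<u\le1.
\end{equation}
Then $p<1/2$ and $\op\varrho<p(1-2p)$. Moreover, with
$$
\epsilon:=\frac{p^2}{2p^2+\op\varrho}\in\Big[p,\frac12\Big],\qquad \ell(z):=\op(z+\varrho-\op)-p^2,
$$
we have
\begin{align}
L(J)&\le\epsilon\min\{K(J),\ J^2/2+2\rho J\},&&J\le1/2,\label{small}\\
L(J)&\le\max\{(J+b)/8,\ \ell(J+b)\},&&J>1/2.\label{big}
\end{align}
Finally, let $0\le\lambda\le\varrho$. There are $\omega\ge1/2$ and $\Delta\ge\min\{p^2/\op,\,p/2\}\ge p^2$
such that, for all real $z$ and $d$,
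\begin{equation}\label{quad}
\Big(1-\frac\lambda{2p}\Big)\ell(z)\le\frac{(z+d)^2}4-\omega(\Delta+d+\lambda-\varrho).
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu:=\int_0^1k(u)du=\e[M,M<1]$. Let $M'$ be the sum of the ascending ladder heights, each truncated at
$c$. Then $\e[M']=m$, $\{M'\ge1\}=\{M\ge1\}$, and $M'=M$ on $\{M<1\}$. Restarting at the ladder epoch at which
level $1$ is reached, we get $\e[M',M'\ge1]\ge p(1+m)$. Thus $m\ge\mu+p(1+m)$, and by \eqref{hyp},
\begin{equation}\label{mu}
0\le\mu\le\op m-p<\mu_0:=p(1-2p)-\op\varrho.
\end{equation}
This gives the first two claims and the range of $\epsilon$. It also gives $\mu\le(1-4\varrho)/8$.

For $u<1$ we have $k(u)\le pu/(1-u)$ by \eqref{hyp}, and $k(u)\le\mu_0/(1-u)$ because $k$ is non-decreasing.
Put $u_0=\mu_0/p$, so that $\epsilon=p/(1-u_0)$. The first bound gives $k(u)\le\epsilon u$ for $u\le u_0$. The
second gives the same for $u_0<u\le1/2$, since there $u(1-u)\ge u_0(1-u_0)$. Further, $v\mapsto k(J-v)$ is
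non-increasing, so \eqref{U} yields
\begin{equation}\label{Lbound}
L(J)\le\int_0^Jk(u)du+2\rho k(J).
\end{equation}
These facts prove \eqref{small}.

Let $n=J+2\rho$. Since $k$ is non-decreasing and equals $\op$ on $[1,\infty)$, \eqref{Lbound} implies
$$
L(J)\le\mu+(n-1)k(J)\qquad\text{and}\qquad L(J)\le nk(J).
$$
If $n\ge1$, the first bound and \eqref{mu} give $L(J)\le\mu_0+(n-1)\op=\ell(J+b)$. If $n<1$, average the two
bounds with weights $n$ and $1-n$. For $J>1/2$ this gives
$$
L(J)\le n\mu\le(J+b)(1+4\varrho)\frac{1-4\varrho}8\le\frac{J+b}8.
$$
This proves \eqref{big}.

For the last claim take
$$
\omega=\op\Big(1-\frac\lambda{2p}\Big),\qquad\Delta=\frac{p^2}{\op}-\lambda\frac{3p-1}{2p}.
$$
Then \eqref{quad} is a rearrangement of $\omega(z+d)\le(z+d)^2/4+\omega^2$. From
$\op\lambda\le p(1-2p)$ we get $\omega\ge1/2$. If $p\le1/3$, then $\Delta\ge p^2/\op$. If $p>1/3$, then
$$
\Delta\ge\frac{2p^2-(1-2p)(3p-1)}{2\op}=\frac p2+\frac{(3p-1)^2}{2\op}\ge\frac p2.\qedhere
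$$
\end{proof}

Under \eqref{hyp}, the inequality
\begin{equation}\label{goal}
\Big(1-\frac\varrho{2p}\Big)L(J)\le\frac{K(J)}2
\end{equation}
cannot hold for all $J>0$. Indeed, by \eqref{LK} it would give $p-\varrho/2\le m/2$. For $J\le1/2$ it does
hold, by \eqref{small}.

\subsubsection*{Proof of \eqref{T4.2}}
We first show that, for $X$ bounded from below and all $x>0$,
\begin{equation}\label{onesided}
2ax\pr(M\ge x)\le\e[f_{2x}(X)].
\end{equation}
Suppose this fails at $x_0$. The upper semicontinuous function $x\pr(M\ge x)$ attains its maximum over
$[0,x_0]$ at some $x>0$. The right-hand side of \eqref{onesided} is non-decreasing in $x$, so \eqref{onesided}
fails at this point too. Rescale so that this point is $x=1$. By \eqref{king}, condition \eqref{hyp} holds with
$c=2$ and $b=0$.

By \eqref{U}, $K(J)\ge f_2(J)$. For $1/2<J\le2$, inequalities \eqref{big} and \eqref{quad} with
$\lambda=\varrho$, $d=0$ bound the left-hand side of \eqref{goal} by $J^2/4=f_2(J)/2$. For $J>2$ the function
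$f_2/2$ has slope $1$, while both functions in \eqref{big} have slope at most $1$. So \eqref{goal} holds for all
$J$. This contradiction proves \eqref{onesided}.

For general $X$ put $X'=X\vee(-2x)$ and $\delta=\e[X'-X]$. Then
$\e[\varphi_x(X)]=\e[f_{2x}(X')]/(2x)+\delta$. If $\delta\ge a$, the first inequality in \eqref{T4.2} is
trivial. Otherwise \eqref{onesided} for $X'$ gives $(a-\delta)\pr(M\ge x)\le\e[f_{2x}(X')]/(2x)$, and the first
inequality follows again. For the second, note that $\varphi_1(u)/u^t$ is non-decreasing on $(0,2]$ and that
$(u-1)/u^t\le(t-1)^{t-1}/t^t$.

\subsubsection*{Proof of \eqref{T4.1}}
Replacing $X$ by $X\vee(-n)$ and letting $n\to\infty$, we may assume that $X$ is bounded from below. Suppose
that \eqref{T4.1} fails. As above, we may assume that it fails at $x=1$ and that the second condition in
\eqref{hyp} holds. Take $c=\infty$ and $b=a$. By \eqref{king},
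\begin{equation}\label{viol}
m+\varrho\le\frac{\sigma^2}{2a}<2p,
\end{equation}
so Lemma \ref{L4} applies. Put
$$
r:=\sqrt{1-2p},\qquad a_*:=\frac{4p^2r}{\op(1+r)}=p\,\frac{4r(1-r)}{1+r^2}.
$$
Since $29r^2-24r+5>0$, we have $a_*\le5p/6$.

\emph{Case 1: $a\le a_*$.} Jensen's inequality and the trapezoidal rule for convex functions give
$$
K(J)\ge\e[\chi]\sum_{j\ge0}(J-j\e[\chi])^+\ge\frac{J(J+\e[\chi])}2\ge\frac{J(J+a)}2.
$$
Next, $a(1+a/4)\le\frac56p\cdot\frac98\le p$. Also $r\le1-p$ implies $2r/(1+r)\le1-p/2$, and so
$$
a\Big(1+\frac a4\Big)\le\frac{2p^2}{\op}\Big(1-\frac p2\Big)\Big(1+\frac p4\Big)\le\frac{2p^2}{\op}.
$$
Hence $\Delta-a/2\ge a^2/8$. Using \eqref{quad} with $\lambda=\varrho$, $z=J+a$ and $d=-a/2$, we obtain
$$
\Big(1-\frac\varrho{2p}\Big)\ell(J+a)\le\frac{(J+a/2)^2}4-\frac{a^2}{16}=\frac{J(J+a)}4.
$$
For $J>1/2$ we also have $(J+a)/8\le J(J+a)/4$. By \eqref{big}, inequality \eqref{goal} holds for all $J$, which is
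impossible.

\emph{Case 2: $a>a_*$.} Here we compare $L$ directly with the variance. Put
$$
a_0:=\e[-X\mid X\le0]\ge a,\qquad D:=-(X+a_0),\qquad v:=\e[D^2,X\le0].
$$
Since $\e[X+a]=0$ and $\e[D,X\le0]=0$,
\begin{equation}\label{var}
\sigma^2=\e[(X+a)(X+a_0)]=\e[(X+a)(X+a_0),X>0]+v.
\end{equation}
Take $M$ independent of $X$ and let $Y=(M+X)^-$. Convolving \eqref{WH} with the law $q\sum_nH^{*n}$ of $M$,
we see that the law of $M+X$ agrees with $qH_-$ on $(-\infty,0)$. Hence $\e[Y]=a$ and $\e[Y^2]=2a\rho$.
On $\{Y>0\}$ we have $X<0$ and $Y-a_0\le D$. Moreover, $|Y-(M-a_0)^-|\le|D|$. Therefore
$$
a(2\rho-a_0)=\e[Y(Y-a_0)]\le\e[YD,X\le0]=\e[(Y-(M-a_0)^-)D,X\le0]\le v.
$$
Set $\lambda:=(\rho-a_0/2)^+$ and $d:=\varrho-\lambda$. Then $0\le\lambda\le\varrho$, $2a\lambda\le v$ and
$a_0\ge a+2d$. Inserting this into \eqref{var} and using \eqref{viol}, we get
\begin{equation}\label{budget}
\frac1{4a}\e[(X+a)(X+a+2d),X>0]<p-\frac\lambda2.
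\end{equation}
We claim that, for all $J>0$ and $z=J+a$,
\begin{equation}\label{goal2}
\Big(1-\frac\lambda{2p}\Big)L(J)\le\frac{z(z+2d)}4.
\end{equation}
By \eqref{LK} this contradicts \eqref{budget}.

Let $J>1/2$. Then $z/8\le z^2/4$. By \eqref{quad}, and since $d\le\varrho\le p$,
$$
\Big(1-\frac\lambda{2p}\Big)\ell(z)\le\frac{z(z+2d)}4+\frac{d^2}4-\frac{p^2}2\le\frac{z(z+2d)}4.
$$
So \eqref{goal2} follows from \eqref{big}. Now let $J\le1/2$ and put $\eta=1-2\epsilon$. Then
$0\le\eta\le r^2$ and $\epsilon\varrho=p^2\eta/\op$. In particular,
$\eta J^2+a^2\ge2\sqrt\eta\,aJ\ge2\eta aJ/r$. By \eqref{small},
$$
z^2-4L(J)\ge\eta J^2+2\eta aJ+a^2-\frac{8p^2\eta J}{\op}
\ge2\eta J\Big(a\,\frac{1+r}r-\frac{4p^2}{\op}\Big)\ge0,
$$
because $a>a_*$. This proves \eqref{goal2}, and with it \eqref{T4.1}.

\subsubsection*{Optimality}
As $aV(z)\ge z$, \eqref{Pi} contains the known bound $\pr(M>x)\ge G(x)/(a+G(x))$; see \cite[Theorem 5.1]{FKZ}.

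For (i), take the two-point law with mean $-a$, variance $\sigma^2$ and upper atom $2x$. This atom has mass
$\sigma^2/(\sigma^2+(2x+a)^2)$, so $G(x)\sim\sigma^2/(4x)$ as $x\to\infty$.

For (ii), let $X$ equal $J=t/(t-1)$ with probability $\lambda=\delta^{(1+t)/2}$, and $-\delta$ otherwise. As
$\delta\to0$ we have $a\sim\delta$, $A_t\sim\lambda J^t$ and $G(1)=\lambda(J-1)=o(a)$. Hence
$$
\liminf_{\delta\to0}\frac{a\pr(M\ge1)}{A_t}\ge\frac{J-1}{J^t}=\frac{(t-1)^{t-1}}{t^t}.
$$
The proof of Theorem \ref{T4} is complete.

\begin{thebibliography}{99}
\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov, Tail asymptotics for the supremum of a random walk when
the mean is not finite, \emph{Queueing Syst.} 46 (2004).
\end{thebibliography}

\end{document}
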